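\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\S}{\mathbb S}
\renewcommand{\H}{\mathbb H}
\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Pk}{\mathcal P}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}

\title[The CR Nirenberg problem in dimension five]{The CR Nirenberg Problem in Dimension Five:\\ Energy Bounds, Clusters and Generic Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
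We study the CR Nirenberg problem on $\S^5$ without symmetry, smallness or flatness assumptions. For every positive curvature function of class $C^3$ we give a pointwise description of all solutions. For Morse functions we prove a uniform energy bound and an exact law for blow-up. Several bubbles can gather at one nondegenerate critical point, but only if a numerical invariant belongs to a universal discrete set. We deduce that the problem has finitely many solutions for an open and dense set of positive curvature functions. Clusters of every size occur in an explicit family of quadratic polynomials, with the bubbles placed at the critical points of a Legendre polynomial.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $(\S^{2n+1},\theta_0)$ be the standard CR sphere and $Q=2n+2$ its homogeneous dimension. In the CR Nirenberg problem one prescribes a function $R$ and looks for a contact form $v^{2/n}\theta_0$ having $R$ as its normalized Webster scalar curvature. We use the normalization of \cite{QTW2} and take $n=2$. The equation is then
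\begin{equation}\label{main}
L_{\theta_0}v:=-\Delta_{\theta_0}v+v=Rv^2,\quad v>0\quad\text{on }\S^5 .
\end{equation}
The exponent is critical. For $R\equiv1$ the solutions form a noncompact family \cite{JL88}, and for other $R$ the Kazdan--Warner identity \cite{Cheng} may exclude solutions altogether. The basic a priori questions are whether the solutions have bounded energy, whether they form a compact set, and how compactness can fail.

For the classical Nirenberg problem on $\S^N$, these questions were answered in low dimensions by Chang--Gursky--Yang \cite{CGY} and Schoen--Zhang \cite{SZ}. Li \cite{Li95,Li96} treated all dimensions when $R$ is flat to order at least $N-2$ at its critical points. Using the method of moving planes, Chen--Lin \cite{CL01} lowered the order to $(N-2)/2$. They also showed that the energy can be unbounded below that order \cite{CL99}.

In the CR setting, existence results were obtained by perturbation \cite{MU}, under symmetry \cite{FU,CPY}, by critical points at infinity \cite{CAY} and by curvature flow \cite{Ho}. Afeltra \cite{Af} proved compactness and a degree formula in dimension three. Afeltra--Ho--Pinamonti \cite{AHP} studied compactness for constant curvature in dimension five. Qiang--Tang--Wang \cite{QTW1,QTW2} developed the blow-up analysis and the degree theory in all dimensions for curvatures that are flat to order at least $Q-2$. On $\S^5$ this order is $4$, while a Morse function is flat to order $2$ only. Thus their hypotheses fail for a generic smooth function. To our knowledge, no energy bound was known for Morse functions on any CR sphere other than $\S^3$.

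This paper treats generic curvature on $\S^5$. There are three difficulties. The order $2$ equals the borderline value $(Q-2)/2$. The method of moving planes is not available for this equation. Finally, the Reeb coordinate has weight two, so a Morse critical point is degenerate for the Heisenberg dilations.

We write $d(\zeta,\eta)=(2|1-\langle\zeta,\eta\rangle|)^{1/2}$ for the contact distance and $\B(a,r)$ for its balls. Given a solution $v$ and a point $a$, set
\[
\mu_a=2\big(R(a)v(a)\big)^{-1/2},\qquad V_a=\mu_a^2\big(\mu_a+d(a,\cdot)\big)^{-4}.
\]
Our first result needs no assumption on the critical points of $R$.

\begin{thm}\label{thm1}
Let $R\ge1/M$ and $\|R\|_{C^3(\S^5)}\le M$. There is $C=C(M)$ such that every solution $v$ of \eqref{main} has a finite, possibly empty, set $\Pk$ of critical points with
\begin{equation}\label{point}
C^{-1}\sum_{a\in\Pk}V_a\le v\le C+C\max_{a\in\Pk}V_a\quad\text{on }\S^5,
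\end{equation}
and, for each $a\in\Pk$,
\begin{equation}\label{field}
\sum_{b\in\Pk\setminus\{a\}}\frac{\mu_b^2}{d(a,b)^4}\le C,\qquad |\d R(a)|\le C\mu_a .
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Every positive Morse function in $C^3(\S^5)$ has a $C^3$ neighborhood $\mathcal U$ and a constant $C$ such that $\#\Pk+\int_{\S^5}v^3\le C$ for all $R\in\mathcal U$ and all solutions $v$ of \eqref{main}.
\end{thm}

To describe blow-up we introduce two numbers at each critical point $P$ of a Morse function $R$:
\begin{equation}\label{inv}
\gamma_P=-\frac{\Delta_{\theta_0}R(P)}{12R(P)^2},\qquad \kappa_P=(\operatorname{Hess}_PR)^{-1}(\theta_0,\theta_0).
\end{equation}
Here the inverse of the full Hessian is regarded as a bilinear form on $T_P^*\S^5$. For $k\ge2$ we also consider the system
\begin{equation}\label{sys}
\sum_{j\ne i}\frac{x_j}{(\tau_i-\tau_j)^2}=A,\qquad x_i\sum_{j\ne i}\frac{x_j}{(\tau_i-\tau_j)^3}=S\tau_i,\qquad 1\le i\le k,
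\end{equation}
where $x_i>0$ and the $\tau_i\in\R$ are distinct. Let $\T_k$ be the set of values of $A^2/S$ for which \eqref{sys} is solvable, and put $\T=\bigcup_{k\ge2}\T_k$. We show that $\T$ is closed and discrete, that its least element is $1/2$, and that
\begin{equation}\label{theta}
\vartheta_k:=\frac{2(k-1)^2(k+1)}{3(k+2)}\in\T_k .
\end{equation}
By a \emph{nonnegative solution} we mean a solution of \eqref{main} or the zero function.

\begin{defn}\label{res}
A nonnegative solution $w$ is resonant at a critical point $P$ of $R$ if either $w(P)=\gamma_P$, or
\[
w(P)<\gamma_P\quad\text{and}\quad 3R(P)^3\kappa_P\big(\gamma_P-w(P)\big)^2\in\T .
\]
We call $R$ nonresonant if it is a positive Morse function and no nonnegative solution is resonant at any critical point.
\end{defn}

\begin{thm}\label{thm3}
Let $R_\nu\to R$ in $C^3(\S^5)$, where $R$ is a positive Morse function, and let $v_\nu$ be solutions for $R_\nu$ with $\max v_\nu\to\infty$. Along a subsequence, the blow-up points are critical points of $R$, and away from them $v_\nu$ converges locally uniformly to a nonnegative solution $w$. The function $w$ is resonant at every blow-up point $P$.

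More precisely, let $\var_\nu\to0$ be the largest scale of a bubble concentrating at $P$, and let $a_1,\dots,a_k$ be the centers of those whose scale is comparable to $\var_\nu$. If $k=1$, then $w(P)=\gamma_P$. If $k\ge2$, then $\kappa_P>0$ and
\[
\frac{a_i-P_\nu}{\var_\nu}\to\frac{\tau_i}{\kappa_P}(\operatorname{Hess}_PR)^{-1}\theta_0,\qquad \frac{4\mu_{a_i}^2}{R(P)\var_\nu^2}\to x_i .
\]
Here $P_\nu$ is the critical point of $R_\nu$ near $P$, and $(x,\tau)$ solves \eqref{sys} with $A=\gamma_P-w(P)$ and $S=(3R(P)^3\kappa_P)^{-1}$.
\end{thm}

Resonance is exceptional, and this leads to our main conclusion. A solution $v$ is \emph{nondegenerate} if $L_{\theta_0}-2Rv$ has trivial kernel.

\begin{thm}\label{thm4}
\begin{enumerate}[(i)]
\item Every nonresonant function has a $C^3$ neighborhood on which all solutions of \eqref{main} satisfy $C^{-1}\le v\le C$ with one constant $C$.
\item Let $3\le m\le\infty$. The nonresonant functions whose solutions are all nondegenerate form an open and dense subset of $\{R\in C^m(\S^5):R>0\}$. On this subset the number of solutions of \eqref{main} is finite and locally constant.
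\end{enumerate}
\end{thm}

Resonance of the zero function depends only on the $2$-jets of $R$ at its critical points. This gives an existence statement.

\begin{cor}\label{cor}
Let $R\in C^3(\S^5)$ be a positive Morse function. At each critical point $P$ assume that either $\Delta_{\theta_0}R(P)>0$, or
\[
\Delta_{\theta_0}R(P)<0\quad\text{and}\quad\frac{\kappa_P\,(\Delta_{\theta_0}R(P))^2}{48R(P)}\notin\T .
\]
If $R$ is a $C^3$ limit of functions for which \eqref{main} is solvable, then \eqref{main} is solvable for $R$.
\end{cor}

Our last result shows that clusters of every size occur. Consider
\[
R_\alpha(\zeta)=2+\operatorname{Re}\zeta_3+\alpha(\operatorname{Im}\zeta_3)^2,\qquad \alpha_k=\frac12+\frac{k+2}{48(k-1)^2(k+1)} .
\]

\begin{thm}\label{thm5}
The function $R_\alpha$ is Morse for $\alpha>1/2$. For each $k\ge2$ there are parameters $\alpha\to\alpha_k$ and solutions of \eqref{main} with $R=R_\alpha$ that converge weakly to zero and consist of $k$ bubbles concentrating at $(0,0,1)$. Up to a common rescaling, the $\tau_i$ are the zeros of the derivative of the Legendre polynomial of degree $k+1$, and $x_i$ is proportional to $1-\tau_i^2$.
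\end{thm}

\begin{rem}
Since $\alpha_k\downarrow1/2$, the constant in Theorem~\ref{thm2} cannot depend on $M$ alone. We do not know whether $\T_k=\{\vartheta_k\}$ for $k\ge3$. Theorem~\ref{thm4} makes the Leray--Schauder degree well defined and locally constant on the nonresonant set, but we do not compute it. Sign-changing curvatures and the dimensions $n\ge3$ are not considered.
\end{rem}

Theorem~\ref{thm5} contrasts with the Riemannian case. There, Malchiodi--Mayer \cite{MM} showed for Morse curvatures with nonzero Laplacian at the critical points that subcritical solutions of bounded energy and zero weak limit blow up simply. Theorems~\ref{thm1} and~\ref{thm2} are closest in spirit to \cite{CL01}. A relation between the weak limit and the coefficients at a blow-up point, such as $w(P)=\gamma_P$, is familiar from Druet's work on six-dimensional manifolds \cite{Dr}.

The proofs combine Pohozaev identities, as in \cite{Li95,SZ}, with a radius of influence for each bubble, as in \cite{Dr}. Suppose a bubble of scale $\mu$ loses its shape at a radius much smaller than $\sqrt\mu$. We show that there is then a much smaller bubble nearby, which lies in a field stronger by a fixed factor. A finite iteration rules this out, and this argument replaces moving planes. The translation identities then place each bubble within distance $C\sqrt\mu$ of a critical point. The smallest bubble there feels a definite field from every other one, which bounds their number. The genericity argument is of the type used in \cite{ST}, and the computations with Legendre polynomials are of the type found in \cite{ABCOP}.

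Section~\ref{sec2} contains preliminaries. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}, and Theorem~\ref{thm3} in Section~\ref{sec4}. Section~\ref{sec5} proves the remaining results. Appendix~\ref{app} treats the Legendre solutions of \eqref{sys}.

\section{Preliminaries}\label{sec2}

\subsection{Cayley coordinates and Green functions}
The group $\H^2=\C^2\times\R$ has the law $(z,t)(\hat z,\hat t)=(z+\hat z,t+\hat t+2\operatorname{Im}\langle z,\hat z\rangle)$. Its gauge is $|\xi|=(|z|^4+t^2)^{1/4}$, with balls $B_r(\xi)$ and $B_r=B_r(0)$. Its dilations are $\delta_r(z,t)=(rz,r^2t)$, and $D$ denotes their generator. With $z=x+\mathrm iy$,
\[
\Delta_\H=\frac14\sum_{j=1}^2\big[(\pa_{x_j}+2y_j\pa_t)^2+(\pa_{y_j}-2x_j\pa_t)^2\big].
\]
The right-invariant fields $\pa_{x_j}-2y_j\pa_t$ and $\pa_{y_j}+2x_j\pa_t$ have weight $1$, and $T=\pa_t$ has weight $2$.

For $a\in\S^5$, let $F_a$ be the map
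\[
(z,t)\mapsto\Big(\frac{4z}{4+|z|^2-\mathrm it},\frac{4-|z|^2+\mathrm it}{4+|z|^2-\mathrm it}\Big)
\]
followed by a unitary map sending $(0,0,1)$ to $a$. Put $H=16/((4+|z|^2)^2+t^2)$. Integrals on the sphere are taken with respect to $\d V$, which is twice the surface measure. Then
\[
F_a^*\d V=H^3\d\xi,\qquad d(F_a\xi,F_a\eta)^4=H(\xi)H(\eta)\,|\eta^{-1}\xi|^4 .
\]
In particular $\frac12\min\{|\xi|,1\}\le d(a,F_a\xi)\le|\xi|$. At the origin, $F_a^*\theta_0=\d t$ and $\Delta_\H(R\circ F_a)=\Delta_{\theta_0}R(a)$. In a given chart we write $R$ for $R\circ F_a$.

If $v$ solves \eqref{main}, then $u_a=H\cdot v\circ F_a$ solves $-\Delta_\H u_a=Ru_a^2$. Geller's formula \cite{Ge} gives $v=\G(Rv^2)$ and $u_a=\I(Ru_a^2)$, where
\begin{equation}\label{green}
\G f=\frac1{\pi^3}\int_{\S^5}\frac{f(\eta)}{d(\cdot,\eta)^4}\,\d V,\qquad \I f(\xi)=\frac1{\pi^3}\int_{\H^2}\frac{f(\eta)}{|\eta^{-1}\xi|^4}\,\d\eta ;
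\end{equation}
see \cite[Section~2]{QTW2} for these conventions.

\subsection{Bubbles and local estimates}
The functions
\[
U_\mu=\frac{4\mu^2}{(\mu^2+|z|^2)^2+t^2},\qquad U=U_1,
\]
solve $-\Delta_\H u=u^2$. Direct integration gives
\begin{equation}\label{int}
\int U^2=4\pi^3,\qquad\int U^3=\int|z|^2U^3=2\pi^3 .
\end{equation}
The origin is the only critical point of $U$, and it is nondegenerate. We use the following known results.

\begin{enumerate}[(A)]
\item Every positive solution of $-\Delta_\H u=u^2$ on $\H^2$ is a left translate of some $U_\mu$. This is due to Li \cite{L} and Li--Liu--Ma \cite{LLM}; see \cite{FV} for bounded solutions.
\item The finite-energy solutions of $-\Delta_\H\phi=2U\phi$ are spanned by the derivatives of this family with respect to its parameters \cite{MU}.
\item Positive solutions of $-\Delta_\H u=Wu$ in $B_r$ with $|W|\le Kr^{-2}$ satisfy the Harnack inequality in $B_{r/2}$, with a constant depending only on $K$ \cite{CGL}.
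\item The interior estimates of Folland--Stein \cite{FS} hold. In particular, a bounded function whose sub-Laplacian is bounded in a H\"older norm is locally bounded in the Euclidean space $C^{1,\iota}$ for some $\iota>0$. Bounded solutions of $-\Delta_\H u=Ru^2$, with $R$ bounded in $C^3$, are locally bounded in $C^{2,\iota}$.
\end{enumerate}
Evaluating \eqref{main} at a maximum gives $\max v\ge1/\max R$. So by (C) and (D), a uniformly bounded family of solutions is bounded away from zero and is precompact in $C^2$.

\subsection{Pohozaev identities}
\begin{lem}\label{poh}
Let $u=u_a$, $\chi\in C_c^\infty(\H^2)$, $f=\chi Ru^2$ and $h=u-\I f$. For each right-invariant field $Z$,
\[
-\frac13\int Z(\chi R)\,u^3=\int f\,Zh,\qquad-\frac13\int D(\chi R)\,u^3=\int f\,(Dh+2h).
\]
\end{lem}
\begin{proof}
The quantity $\int f\,\I f$ is unchanged when $f$ is left translated or replaced by $r^4f\circ\delta_r$. Differentiating, we get $\int f\,Z\I f=0$ and $\int f\,(D+2)\I f=0$. So $h$ may be replaced by $u$ on the right-hand sides. Now integrate by parts, using $\operatorname{div}Z=0$ and $\operatorname{div}D=6$.
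\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{sec3}

In this section $R\ge1/M$ and $\|R\|_{C^3}\le M$, and constants depend only on $M$. When we argue with sequences $(R_\nu,v_\nu)$, we drop the index and pass to subsequences freely. We write $p\ll q$ for $p=o(q)$.

\subsection{Peaks}
For a critical point $a$ of $v$, note that $R(a)u_a(0)=U_{\mu_a}(0)$ and set
\[
\rho_a=\sup\big\{r\le1:\ R(a)u_a\le\tfrac32U_{\mu_a}\text{ in }B_r\big\},\qquad\ell_a=\mu_a^2/\rho_a^4 .
\]
We call $a$ a \emph{peak} if $\rho_a\ge\mu_a$. At a peak, (C) gives $u_a\ge c\mu_a^{-2}$ in $B_{\mu_a/2}$. Hence, by \eqref{green},
\begin{equation}\label{mass}
\int_{\B(a,\mu_a/2)}Rv^2\ge c\mu_a^2,\qquad v\ge cV_a .
\end{equation}
A sequence of critical points $a$ is \emph{bubbling} if $\mu_a\to0$ and
\[
\tilde u_a:=\mu_a^2R(a)\,u_a\circ\delta_{\mu_a}\to U\quad\text{in }C^2_{\rm loc}(\H^2).
\]

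\begin{lem}\label{select}
\begin{enumerate}[(i)]
\item Let $a$ be a sequence of critical points with $\mu_a\to0$. If $\tilde u_a$ is locally bounded, then $a$ is bubbling. In particular, $a$ is bubbling if and only if $\rho_a\gg\mu_a$.
\item If $r\le1$ and $r^2v(y)\to\infty$, there is a bubbling sequence $b$ with $d(b,y)+\mu_b\ll r$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (C) and (D), each limit of $\tilde u_a$ is a positive entire solution with value $4$ and zero differential at the origin. By (A) it equals $U$.

(ii) Choose $s\ll r$ with $s^2v(y)\to\infty$, and let $y'$ maximize $(s-d(y,\cdot))^2v$ on $\B(y,s)$. Then $v\le4v(y')$ on a ball about $y'$ of radius $\gg v(y')^{-1/2}$. By (A), the rescaled functions converge to a translate of some $U_\mu$. Its maximum point is approximated by local maximum points $b$ of $v$, and (i) applies to them.
\end{proof}

Let $a,b$ be bubbling with $d(a,b)\gg\mu_a+\mu_b$, and suppose $d(y,a)\gg\mu_a$ and $d(y,b)\gg\mu_b$. Restrict the integral in \eqref{green} to $\B(a,K\mu_a)\cup\B(b,K\mu_b)$ and let $K\to\infty$. By \eqref{int},
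\begin{equation}\label{two}
v(y)\ge(4-o(1))\Big(\frac{\mu_a^2}{R(a)d(y,a)^4}+\frac{\mu_b^2}{R(b)d(y,b)^4}\Big).
\end{equation}

\subsection{Balancing conditions}
Fix a smooth function $0\le\chi\le1$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Put $\chi_r=\chi\circ\delta_{1/r}$.

\begin{lem}\label{bal}
Let $a$ be bubbling, $\mu=\mu_a$ and $u=u_a$. Let $\mu\ll r\le\rho_a$, and set
\[
\ell=\mu^2/r^4,\qquad f=\chi_rRu^2,\qquad h=u-\I f=\I\big((1-\chi_r)Ru^2\big).
\]
Then $\int f=(4\pi^3+o(1))\mu^2/R(a)$, and all but $o(\mu^2)$ of this mass lies in a ball of radius $o(r)$ about $0$. The functions $\ell^{-1}h\circ\delta_r$ are bounded in $C^{1,\iota}(B_{1/2})$. Moreover,
\begin{align}
ZR(0)&=-6R(a)^2\mu^2\,Zh(0)+o\big(\mu+\mu^2\ell r^{-j}\big),\label{trans}\\
h(0)&=-\frac{\Delta_{\theta_0}R(a)}{12R(a)^2}+o(1+\ell),\label{dil}
\end{align}
where $Z$ is any of the five right-invariant fields above and $j$ is its weight.
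\end{lem}
\begin{proof}
We have $u\le CU_\mu$ in $B_r$. Dominated convergence gives the assertions on $f$. It also shows that, for each continuous function $p$ homogeneous of degree $m\in[0,3]$,
\begin{equation}\label{mom}
\mu^{-m}R(a)^3\int\chi_r\,p\,u^3\to\int p\,U^3 .
\end{equation}
In $B_r\setminus B_{r/8}$ we have $0\le h\le u\le C\ell$. Since $\Delta_\H h=0$ in $B_{r/4}$, the maximum principle gives $h\le C\ell$ in $B_r$. The functions $\bar u=\ell^{-1}u\circ\delta_r$ and $\bar h=\ell^{-1}h\circ\delta_r$ satisfy
\[
-\Delta_\H\bar u=(\mu/r)^2(R\circ\delta_r)\bar u^2,\qquad-\Delta_\H\bar h=(\mu/r)^2(1-\chi)(R\circ\delta_r)\bar u^2 .
\]
Applying (D) first to $\bar u$ on the annulus and then to $\bar h$ gives the $C^{1,\iota}$ bound. Consequently
\[
\int f\,Zh=\frac{4\pi^3\mu^2}{R(a)}\big(Zh(0)+o(\ell r^{-j})\big),\qquad
\int f(Dh+2h)=\frac{8\pi^3\mu^2}{R(a)}\big(h(0)+o(\ell)\big).
\]

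We apply Lemma~\ref{poh} with the cutoff $\chi_r$. The terms containing $Z\chi_r$ and $D\chi_r$ are $O(\mu^6r^{-6-j})=o(\mu^2\ell r^{-j})$ and $O(\mu^6r^{-6})=o(\mu^2\ell)$, respectively.

The function $ZR-ZR(0)$ is linear in $z$ up to $O(|\xi|^2)$. By \eqref{mom} and the symmetry of $U$,
\[
\int\chi_r(ZR)\,u^3=ZR(0)\Big(\frac{2\pi^3}{R(a)^3}+o(1)\Big)+o(\mu).
\]
The first identity of Lemma~\ref{poh} now gives
\begin{equation}\label{grad}
|ZR(0)|\le C\big(\mu+\mu^2\ell r^{-j}\big),
\end{equation}
and then \eqref{trans}.

Next, $DR=\lambda(z)+2t\,TR(0)+2q(z)+O(|\xi|^3)$, where $\lambda$ and $q$ are the linear and quadratic Taylor terms of $R(\cdot,0)$. By \eqref{mom} and \eqref{grad}, the term $\lambda$ contributes $o(\mu)(\mu+\mu^2\ell/r)=o(\mu^2(1+\ell))$. The term in $t$ and the remainder contribute $o(\mu^2)$. The mean of $2q$ over the sphere $\{|z|=s\}$ is $s^2\Delta_{\theta_0}R(a)$. Therefore
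\[
\int\chi_r(DR)\,u^3=\frac{2\pi^3\mu^2}{R(a)^3}\Delta_{\theta_0}R(a)+o\big(\mu^2(1+\ell)\big),
\]
and the second identity of Lemma~\ref{poh} gives \eqref{dil}.
\end{proof}

\subsection{The radius of a peak}
\begin{prop}\label{radius}
Every peak satisfies $\ell_a\le C$. Equivalently, $\rho_a\ge c\sqrt{\mu_a}$.
\end{prop}
\begin{proof}
Let $\ell^*$ be the supremum of $\ell_a$ over the peaks of $v$. It is finite because $\ell_a\le\mu_a^{-2}$. Suppose that $\ell^*\to\infty$ along a sequence.

\smallskip
\textbf{Step 1.} \emph{There is a bubbling sequence $a$ with $\liminf\ell_a/\ell^*>0$.}

Take peaks $a$ with $\ell_a\ge\ell^*/2$. Then $\mu_a\to0$. If $\tilde u_a$ is locally bounded, we are done by Lemma~\ref{select}(i). Otherwise Lemma~\ref{select}(ii) gives a bubbling sequence $b$ with $d(a,b)=O(\mu_a)$ and $\mu_b\ll\mu_a$. By \eqref{mass}, $v\ge c'\mu_a^{-2}$ on $\B(b,\mu_a)$, with $c'>0$ independent of $\nu$. This is incompatible with $R(b)u_b\le\frac32U_{\mu_b}$ at radius $K\sqrt{\mu_a\mu_b}$ when $K$ is large. Hence $\ell_b\ge K^{-4}\mu_a^{-2}\ge K^{-4}\ell_a$, and we replace $a$ by $b$.

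\smallskip
\textbf{Step 2.} \emph{If $a$ is bubbling and $\ell_a\to\infty$, there is a bubbling sequence $b$ with $\ell_b\ge\frac32\ell_a$.}

Drop the subscript $a$. We have $\mu\ll\rho\to0$, so there is a point $p$ with $|p|=\rho$ and
\[
R(a)u(p)=\tfrac32U_\mu(p)=(6+o(1))\ell .
\]
Apply Lemma~\ref{bal} with $r=\rho$. Then $R(a)\I f(p)=(4+o(1))\ell$, and so $R(a)h(p)=(2+o(1))\ell$. On the other hand, \eqref{dil} gives $h(0)=o(\ell)$.

Fix a small $\delta>0$. For $\eta\notin B_{\delta\rho}(p)$ we have $|\eta|\le(1+\delta^{-1})|\eta^{-1}p|$. So the complement of $B_{\delta\rho}(p)$ contributes at most $(1+\delta^{-1})^4h(0)=o(\ell)$ to the integral defining $h(p)$. Suppose $\rho^2u$ were bounded on $B_{2\delta\rho}(p)$. By (C) we would have $u=O(\ell)$ on $B_{\delta\rho}(p)$, and this ball would contribute $O(\rho^2\ell^2)=O(\ell\mu^2/\rho^2)=o(\ell)$. This contradicts the size of $h(p)$.

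Thus $\rho^2\sup_{B_{2\delta\rho}(p)}u\to\infty$ for every $\delta$. By a diagonal argument and Lemma~\ref{select}(ii), there is a bubbling sequence $b$ with $d(b,F_ap)+\mu_b\ll\rho$. By \eqref{mass},
\[
c\mu_b^2\le\int_{B_{2\rho}\setminus B_{\rho/2}}Ru^2\le C\rho^4h(0)=o(\mu^2).
\]
Define $r'$ by $(r')^4=\frac23\mu_b^2/\ell$. Then $\mu_b\ll r'\ll\rho$. Since $d(a,b)/\rho\to1$, \eqref{two} shows that on $\pa B_{r'}$
\[
R(b)u_b\ge(4-o(1))\Big(\frac{\mu_b^2}{(r')^4}+\ell\Big)=\Big(\frac{20}3-o(1)\Big)\frac{\mu_b^2}{(r')^4}>\frac32U_{\mu_b}.
\]
Hence $\rho_b\le r'$, that is, $\ell_b\ge\frac32\ell$.

\smallskip
Bubbling points are eventually peaks. Starting from Step 1 and applying Step 2 finitely many times, we obtain peaks with $\ell_b>\ell^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{radius} there is $c_1>0$ such that every peak satisfies $\rho_a\ge c_1\sqrt{\mu_a}$ and
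\begin{equation}\label{core}
v\le CV_a\quad\text{on }\mathcal D_a:=\overline{\B(a,c_1\sqrt{\mu_a})}.
\end{equation}
In particular, every sequence of peaks with $\mu_a\to0$ is bubbling. Let $\Pk$ be the set of peaks with $\mu_a\le\mu_0$, where $\mu_0=\mu_0(M)$ is small.

We claim that, for small $\mu_0$ and $a\in\Pk$, the ball $\mathcal D_a$ contains no other peak. Otherwise there are a bubbling sequence $a$ and peaks $b\in\mathcal D_a\setminus\{a\}$. The case $d(a,b)=O(\mu_a)$ is excluded by the $C^2$ convergence to $U$, whose only critical point is nondegenerate. If $d(a,b)\gg\mu_a$, then \eqref{core} gives $v(b)\ll v(a)$ and $\mu_b\ge c\,d(a,b)^2/\mu_a\gg d(a,b)$. Since $b$ is a peak, this forces $v(a)\le Cv(b)$, a contradiction. Therefore
\begin{equation}\label{sep}
d(a,b)\ge c_1\max\{\sqrt{\mu_a},\sqrt{\mu_b}\}\quad\text{for distinct }a,b\in\Pk .
\end{equation}
It follows that $\Pk$ is finite and that the balls $\B(a,\mu_a/2)$ are disjoint. The lower bound in \eqref{point} then follows from \eqref{mass} and \eqref{green}. We evaluate it at a point at distance $c_1\sqrt{\mu_a}$ from $a$, where $v\le C$ by \eqref{core}. Together with \eqref{sep}, this gives the first inequality in \eqref{field}.

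If the second inequality failed along a sequence, then $\mu_a\to0$ and $a$ would be bubbling. This contradicts \eqref{grad} with $r=c_1\sqrt{\mu_a}$.

It remains to show that $v\le C$ outside $\bigcup_{a\in\Pk}\mathcal D_a$. Suppose $v(y)\to\infty$ at points $y$ outside this union, and let $r=\min\{1,d(y,\Pk)\}$. By Lemma~\ref{select}(ii), $r^2v$ is bounded on $\B(y,r/2)$. Thus $r\to0$, and $r=d(y,a)$ for some $a\in\Pk$. By (C), $v\ge c\,v(y)$ on $\B(y,r/4)$. Comparison with the Green function $d(\cdot,y)^{-4}$ extends this bound to $\B(y,3r)$, with a smaller $c$. That ball contains points at distance $c_1\sqrt{\mu_a}\le r$ from $a$, where $v\le C$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
On a small $C^3$ neighborhood of a Morse function, the number of critical points is constant. Moreover, $|\d R|$ is bounded below by a fixed multiple of the Euclidean distance to the critical set. By \eqref{field}, each $a\in\Pk$ can therefore be assigned a critical point $P$ with
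\begin{equation}\label{near}
|a-P|\le C\mu_a,\qquad\text{and hence}\quad d(a,P)\le C\sqrt{\mu_a}.
\end{equation}
Among the points assigned to $P$, let $a$ have the smallest scale. Every other such point $b$ satisfies $d(a,b)\le2C\sqrt{\mu_b}$, so it contributes at least $(2C)^{-4}$ to the sum in \eqref{field}. Hence $\#\Pk$ is bounded. Since $\int V_a^3\le C$, the energy bound follows from \eqref{point}.
\end{proof}

\section{Clusters and the blow-up law}\label{sec4}

From now on $\tau_{ij}=\tau_i-\tau_j$.

\subsection{The resonant values}
\begin{lem}\label{disc}
Every solution of \eqref{sys} has $A,S>0$. The set $\T_k$ is finite and is contained in $[\frac12\sqrt{k-1},\infty)$. Thus $\T$ has finitely many elements in each bounded interval.
\end{lem}
\begin{proof}
Multiply the equations in \eqref{sys} by $x_i$ and $\tau_i$, respectively, and sum over $i$. This gives
\begin{equation}\label{vir}
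S\sum_i\tau_i^2=\sum_{i<j}\frac{x_ix_j}{\tau_{ij}^2}=\frac A2\sum_ix_i ,
\end{equation}
so $A,S>0$. After rescaling $x$ we may assume $A=1$. The solutions are then the critical points of
\[
\mathcal E_S(x,\tau)=\sum_ix_i-\sum_{i<j}\frac{x_ix_j}{\tau_{ij}^2}-S\sum_i\tau_i^2,
\]
and $\mathcal E_S=0$ at each of them by \eqref{vir}. Differentiating this equality along a path of solutions $(x,\tau,S)$ gives $\dot S\sum\tau_i^2=0$. The solution set is semialgebraic, so it has finitely many components, each connected by piecewise smooth paths \cite{BCR}. Hence $S$ takes finitely many values.

The first equation at the index $j$ gives $|\tau_{ij}|\ge\sqrt{x_i}$. Inserting this into the second equation gives $S|\tau_i|\le\sqrt{x_i}$. If $x_i$ is the smallest weight, then $|\tau_{ij}|\le2\sqrt{x_j}/S$ for all $j\neq i$. The first equation now yields $1\ge(k-1)S^2/4$.
\end{proof}

Lemma~\ref{leg} below proves \eqref{theta}. Since $\vartheta_2=1/2$, this is the least element of $\T$.

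\subsection{Proof of Theorem~\ref{thm3}}
By Theorem~\ref{thm2}, we may assume that $\#\Pk$ is constant and that the points of $\Pk$, their scales and the ratios of their scales converge in the extended sense. We keep only the points $a_j$ whose scale $\mu_j$ tends to zero. These are the centers of the bubbles, and the others contribute bounded terms to \eqref{point}. By \eqref{near}, each $a_j$ tends to a critical point of $R$. Away from these points $v_\nu$ converges locally uniformly to a bounded function $w\ge0$.

Put $r_j=c_1\sqrt{\mu_j}/4$ and $\chi_j=\chi_{r_j}\circ F_{a_j}^{-1}$. By \eqref{sep} the supports of the $\chi_j$ are disjoint. By \eqref{point} the densities $(1-\sum\chi_j)R_\nu v_\nu^2$ are uniformly bounded, and they converge almost everywhere to $Rw^2$. Hence
\begin{equation}\label{back}
\G\Big(\big(1-\textstyle\sum_j\chi_j\big)R_\nu v_\nu^2\Big)\to\G(Rw^2)\quad\text{uniformly}.
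\end{equation}
Each $\chi_jR_\nu v_\nu^2$ has mass $O(\mu_j^2)$. So $w=\G(Rw^2)$, and $w$ is a nonnegative solution.

Fix a blow-up point $P$. Let $\var=\var_\nu$ and $a_1,\dots,a_k$ be as in the statement. By \eqref{near} we may assume that
\[
\frac{a_i-P_\nu}\var\to e_i\in T_P\S^5,\qquad\frac{4\mu_i^2}{R(P)\var^2}\to x_i>0 .
\]
Set $\tau_i=\theta_0(e_i)$. In the chart $F_{a_i}$, the point $a_j$ has coordinates $z=O(\var)$ and $t=-\var\tau_{ij}+o(\var)$. After the dilation $\delta_{1/\sqrt\var}$ it converges to $(0,-\tau_{ij})$. By \eqref{sep} the $\tau_i$ are distinct.

Apply Lemma~\ref{bal} at $a_i$ with $r=r_i$, so that $\ell$ is constant. In the chart $F_{a_i}$, the function $h/H$ is the left-hand side of \eqref{back} plus the sum over $j\ne i$ of $\G(\chi_jR_\nu v_\nu^2)$. We consider the three kinds of terms in this sum.
\begin{itemize}
\item For $j\le k$, the density has mass $(\pi^3x_j+o(1))\var^2$, concentrated at distance $o(\sqrt\var)$ from $a_j$.
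\item For the other bubbles at $P$, it has mass $o(\var^2)$ and is supported at distance at least $c\sqrt\var$ from $\B(a_i,r_i)$, by \eqref{sep}.
\item For bubbles at other critical points, it has mass $o(1)$ and is supported at a fixed distance from $P$.
\end{itemize}
It follows that, near the origin,
\[
h\circ\delta_{\sqrt\var}\to w(P)+\sum_{j\le k,\,j\ne i}\frac{x_j}{|z|^4+(t+\tau_{ij})^2}.
\]
The convergence holds in $C^1$ by the bound in Lemma~\ref{bal}. Now \eqref{dil} gives
\begin{equation}\label{lim1}
w(P)+\sum_{j\le k,\,j\ne i}\frac{x_j}{\tau_{ij}^2}=\gamma_P .
\end{equation}
For $k=1$ this is the assertion.

Let $k\ge2$. By \eqref{trans}, the horizontal derivatives of $R_\nu$ at $a_i$ are $o(\var)$, and the Reeb derivative is $\var(\varphi_i+o(1))$, where
\[
\varphi_i=3R(P)^3x_i\sum_{j\le k,\,j\ne i}\frac{x_j}{\tau_{ij}^3}.
\]
On the other hand, $\d R_\nu(a_i)/\var\to\operatorname{Hess}_PR(e_i,\cdot)$. Therefore
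\[
e_i=\varphi_i(\operatorname{Hess}_PR)^{-1}\theta_0,\qquad\tau_i=\kappa_P\varphi_i .
\]
Since the $\tau_i$ are distinct, $\kappa_P\ne0$. Together with \eqref{lim1}, this is the system \eqref{sys} with the stated $A$ and $S$. By Lemma~\ref{disc}, $A>0$ and $\kappa_P>0$. Finally, $A^2/S\in\T_k$, so $w$ is resonant at $P$. \qed

\section{Proofs of Theorems~\ref{thm4} and \ref{thm5}}\label{sec5}

\subsection{Compactness and generic finiteness}
By Lemma~\ref{disc}, for given $R$ and $P$ only finitely many values of $w(P)\ge0$ are resonant. Also, resonance is preserved when $R$ converges in $C^3$ to a positive Morse function and $w$ converges uniformly. Indeed, $\gamma_P$ and $\kappa_P$ vary continuously, $\T$ is closed, and $0\notin\T$.

\begin{proof}[Proof of Theorem~\ref{thm4}]
The upper bound in (i) follows from Theorem~\ref{thm3}, and the lower bound from (C).

For (ii), let $\mathcal O_j$, $j\in\mathbb N$, be the set of positive Morse functions in $C^m$ with two properties: no nonnegative solution $w\le j$ is resonant, and every positive solution $w\le j$ is nondegenerate. Bounded sets of solutions are compact, so $\mathcal O_j$ is open. We show that it is dense.

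Start from a positive Morse function $R$. After a small perturbation, $\Delta_{\theta_0}R\ne0$ at all critical points. Adding a small constant to $R$ changes each nonzero number $\kappa_P(\Delta_{\theta_0}R(P))^2/(48R(P))$. So we may assume that the zero function is not resonant.

Consider the functions $R_s=R+\sum_{l=1}^Ns_l\psi_l$, where the $\psi_l$ are smooth and vanish near the critical points of $R$. For small $s$, the function $R_s$ has the same critical points as $R$ and the same resonant values. For a critical point $P$ define smooth maps on $\R^N\times C^0(\S^5)$ by
\[
\Phi(s,w)=w-\G(R_sw^2),\qquad\Phi_P(s,w)=\big(\Phi(s,w),w(P)\big).
\]
Let $\mathcal K$ be the compact set of positive solutions $w\le j$ for $R$. We claim that the $\psi_l$ can be chosen so that $D\Phi_P(0,w)$ is onto for all $w\in\mathcal K$ and all $P$.

The derivative of $\Phi_P$ in $w$ has closed range of finite codimension. Suppose that a measure $\lambda$ and a number $c$ annihilate this range, and also annihilate $(\G(\psi w^2),0)$ for every admissible $\psi$. Then the integrable function $\G\lambda$ vanishes almost everywhere. Hence $\lambda=L_{\theta_0}\G\lambda=0$, and then $c=0$. So finitely many $\psi_l$ suffice at each $w$, and the claim follows from the compactness of $\mathcal K$.

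Near $\{0\}\times\mathcal K$, the set $\Phi^{-1}(0)$ is therefore a smooth $N$-dimensional manifold on which each function $w(P)$ is a submersion. Its resonant points lie in finitely many hypersurfaces, whose projection to $\R^N$ has measure zero. By Sard's theorem, almost every $s$ is a regular value of the projection of this manifold to $\R^N$. At such $s$ the solutions on the manifold are nondegenerate. For small $s$ the manifold contains all positive solutions $w\le j$. Hence $R_s\in\mathcal O_j$ for almost all small $s$.

By Baire's theorem, $\mathcal O=\bigcap_j\mathcal O_j$ is dense. This is the set in the statement. If $R\in\mathcal O$, then by (i) all solutions for nearby functions are bounded by one integer $j$. So $\mathcal O$ coincides with $\mathcal O_j$ near $R$, and $\mathcal O$ is open. A compact set of nondegenerate solutions is finite. By (i) and the implicit function theorem, their number is locally constant.
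\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The hypothesis says that the zero function is not resonant. Let $v_\nu$ be solutions for $R_\nu\to R$. If they are bounded, a subsequence converges to a solution. Otherwise Theorem~\ref{thm3} gives a resonant nonnegative solution, which must then be positive.
\end{proof}

\subsection{Construction of clusters}
\begin{proof}[Proof of Theorem~\ref{thm5}]
Let $\alpha>1/2$. Regarded as a function of $\zeta_3$ in the closed disc, $R_\alpha$ has no critical point. So the critical points on $\S^5$ lie on the circle $\zeta_3=e^{\mathrm i\phi}$, at the zeros of $\sin\phi\,(2\alpha\cos\phi-1)$. These zeros are simple, and the radial derivative $\cos\phi+2\alpha\sin^2\phi$ does not vanish at them. Thus $R_\alpha$ is Morse.

We work in the chart at $P=(0,0,1)$. There $R=R_\alpha$ is invariant under the action of $\mathrm U(2)$ on $z$, and
\[
R=R_0-\tfrac12|z|^2+\tfrac12\sigma t^2+O(|z|^4+|z|^2|t|+|t|^3),\qquad R_0=3,\quad\sigma=\tfrac14(2\alpha-1).
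\]
Put $A=\gamma_P=1/108$ and $S=\sigma/(3R_0^3)$. Then $A^2/S=1/(36(2\alpha-1))$, which equals $\vartheta_k$ exactly when $\alpha=\alpha_k$. Let $(x^0,\tau^0)$ be the solution in Lemma~\ref{leg}, with $x^0$ multiplied by a constant so that it solves \eqref{sys} for these $A$ and $S$ at $\alpha=\alpha_k$.

For small $\var$ and $(x,\tau,\alpha)$ near $(x^0,\tau^0,\alpha_k)$, define
\[
\mu_i=\tfrac\var2\sqrt{R_0x_i},\qquad W_i=R_0^{-1}U_{\mu_i}(z,t-\var\tau_i),\qquad W=\sum_iW_i,
\]
and $Z_i^0=\mu_i\pa_{\mu_i}W_i$, $Z_i^1=\mu_i^2\pa_tW_i$. All estimates below are uniform in $(x,\tau,\alpha)$. Write $r_i=|(z,t-\var\tau_i)|$. Then
\[
|Z_i^0|\le CW_i,\qquad|Z_i^1|\le\frac{C\var^2W_i}{(\var+r_i)^2},\qquad|R-R_0|\le C\min\{1,\var^2+r_i^2\}.
\]
The centers are at mutual distance comparable to $\sqrt\var$. Splitting the integrals at $r_i=c\sqrt\var$, we find for distinct $i,j,l$ that
\begin{equation}\label{err}
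\begin{gathered}
\|(R-R_0)W_i\|_{3}+\|W_iW_j\|_{3/2}\le C\var^2|\log\var|,\\
\int W_iW_jW_l\le C\var^3,\qquad\int|Z_i^1|W_jW_l\le C\var^4|\log\var| .
\end{gathered}
\end{equation}
Thus the error
\[
E=RW^2+\Delta_\H W=(R-R_0)W^2+2R_0\sum_{i<j}W_iW_j
\]
satisfies $\|E\|_{3/2}\le C\var^2|\log\var|$.

\smallskip
\textbf{Step 1: reduction.} Let $\mathcal X$ be the space of $\mathrm U(2)$-invariant functions of finite energy on $\H^2$, with the energy norm. It embeds in $L^3$. Let $\Pi$ be the orthogonal projection onto the complement of the span of the $Z_i^m$. The Gram matrix of the $Z_i^m$ tends to a positive diagonal matrix.

The operator $\phi\mapsto\Pi(\phi-2\I(RW\phi))$ on $\Pi\mathcal X$ has a uniformly bounded inverse. To see this, suppose it tends to zero on a sequence of unit vectors $\phi$. Since $-\Delta_\H Z_i^m=2R_0W_iZ_i^m$, \eqref{err} shows that $\phi-2\I(RW\phi)\to0$. Rescale about the $i$th center. The weak limit of $\phi$ is an invariant solution of $-\Delta_\H\phi=2U\phi$ orthogonal to the dilation and $t$-translation modes. It vanishes by (B). Hence $\int W_i\phi^2\to0$ for each $i$, and $\|\phi\|^2=2\int RW\phi^2+o(1)\to0$, a contradiction. Invertibility follows from the Fredholm alternative.

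The contraction principle now gives $\phi\in\Pi\mathcal X$, continuous in the parameters, with
\[
\Pi\big(W+\phi-\I(R(W+\phi)^2)\big)=0,\qquad\|\phi\|\le C\var^2|\log\var| .
\]
The function $W+\phi$ solves $-\Delta_\H u=Ru^2$ if, for all $i$ and $m$,
\begin{equation}\label{red}
\int EZ_i^m+2\int(RW-R_0W_i)Z_i^m\phi+\int R\phi^2Z_i^m=0 .
\end{equation}
By \eqref{err}, the last two terms are $O(\var^4\log^2\var)$.

\smallskip
\textbf{Step 2: the reduced equations.} By \eqref{err} and H\"older's inequality, up to an error $o(\var^{2+m})$ we may replace $E$ in \eqref{red} by $(R-R_0)W_i^2+2R_0W_i\sum_{j\ne i}W_j$. Hence
\begin{align*}
\int EZ_i^0&=\frac13\int(R-R_0)\,\mu_i\pa_{\mu_i}(W_i^3)+R_0\sum_{j\ne i}\int W_j\,\mu_i\pa_{\mu_i}(W_i^2)+o(\var^2),\\
\int EZ_i^1&=-\frac{\mu_i^2}3\int(\pa_tR)\,W_i^3-R_0\mu_i^2\sum_{j\ne i}\int W_i^2\,\pa_tW_j+o(\var^3).
\end{align*}
At distance $o(\sqrt\var)$ from the $i$th center, we have $W_j=x_j\tau_{ij}^{-2}+o(1)$ and $\var\,\pa_tW_j=-2x_j\tau_{ij}^{-3}+o(1)$. The region $r_i\ge\delta\sqrt\var$ contributes $O(\var^3)$ and $O(\var^4|\log\var|)$ to the two sums, for each fixed $\delta>0$. Using \eqref{int} and the expansion of $R$, we obtain
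\begin{align*}
\int EZ_i^0&=\frac{8\pi^3\mu_i^2}{R_0}\Big(\sum_{j\ne i}\frac{x_j}{\tau_{ij}^2}-A+o(1)\Big),\\
\int EZ_i^1&=2\pi^3\mu_i^2\var\Big(x_i\sum_{j\ne i}\frac{x_j}{\tau_{ij}^3}-S\tau_i+o(1)\Big).
\end{align*}
So, after normalization, \eqref{red} converges uniformly to \eqref{sys} as $\var\to0$.

Impose $\sum\tau_i^2=\sum(\tau_i^0)^2$ and regard $\alpha$ as an unknown. By Lemma~\ref{nondeg}, $(x^0,\tau^0,\alpha_k)$ is a nondegenerate zero of the resulting $2k$ equations in $2k$ unknowns. By the Brouwer degree, \eqref{red} has solutions converging to it.

The function $u=W+\phi$ then satisfies $u=\I(Ru^2)>0$. It corresponds to a finite-energy solution on $\S^5$, which is smooth by the regularity theory in \cite{JL87}. Since $\|\phi\|\to0$, it has the stated form.
\end{proof}

\appendix
\section{Legendre configurations}\label{app}

Let $\tau_1,\dots,\tau_k\in(-1,1)$ be the zeros of the derivative $p$ of the Legendre polynomial of degree $k+1$. Set
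\[
\omega_i=1-\tau_i^2,\qquad A=\frac{k^2-1}3,\qquad S=\frac{(k+1)(k+2)}6 .
\]

\begin{lem}\label{leg}
The numbers $x_i=\omega_i$ and $\tau_i$ solve \eqref{sys}, and $A^2/S=\vartheta_k$. Moreover, $\sum_{j\ne i}\omega_j/\tau_{ij}=k\tau_i$.
\end{lem}
\begin{proof}
We have $(1-\tau^2)p''-4\tau p'+\Lambda p=0$ with $\Lambda=k(k+3)$. Let $s_m=\sum_{j\ne i}\tau_{ij}^{-m}$. The first three elementary symmetric functions of the numbers $\tau_{ij}^{-1}$, $j\neq i$, are $p''/2p'$, $p'''/6p'$ and $p''''/24p'$, evaluated at $\tau_i$. The differential equation, its first two derivatives and Newton's identities give
\[
s_1=\frac{2\tau_i}{\omega_i},\qquad s_2=\frac{\Lambda-4}{3\omega_i}-\frac{4\tau_i^2}{\omega_i^2},\qquad s_3=\frac{(10-\Lambda)\tau_i}{2\omega_i^2}+\frac{8\tau_i^3}{\omega_i^3}.
\]
Since $\omega_j=\omega_i+2\tau_i\tau_{ij}-\tau_{ij}^2$ and $\sum_j\tau_j=0$, we get
\begin{align*}
\sum_{j\ne i}\omega_j\tau_{ij}^{-1}&=\omega_is_1+2(k-1)\tau_i-k\tau_i=k\tau_i,\\
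\sum_{j\ne i}\omega_j\tau_{ij}^{-2}&=\omega_is_2+2\tau_is_1-(k-1)=A,\\
\omega_i\sum_{j\ne i}\omega_j\tau_{ij}^{-3}&=\omega_i^2s_3+2\tau_i\omega_is_2-\omega_is_1=S\tau_i .\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{nondeg}
At this solution, the kernel of the linearization of \eqref{sys} in $(x,\tau)$ is spanned by $(2x,\tau)$. Its range does not contain $(0,\tau)$.
\end{lem}
\begin{proof}
Write a variation as $\dot x_i=\omega_if(\tau_i)$ and $\dot\tau_i=g(\tau_i)$, with polynomials $f,g$ of degree less than $k$. The linearization is $\mathcal L=(\mathcal L_1,\mathcal L_2)$, where
\begin{align*}
\mathcal L_1&=\sum_{j\ne i}\frac{\omega_jf(\tau_j)}{\tau_{ij}^2}-2\sum_{j\ne i}\frac{\omega_j(g(\tau_i)-g(\tau_j))}{\tau_{ij}^3},\\
\mathcal L_2&=S\tau_if(\tau_i)-Sg(\tau_i)+\omega_i\sum_{j\ne i}\frac{\omega_jf(\tau_j)}{\tau_{ij}^3}-3\omega_i\sum_{j\ne i}\frac{\omega_j(g(\tau_i)-g(\tau_j))}{\tau_{ij}^4}.
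\end{align*}
Expand $f(\tau_j)$ and $g(\tau_j)$ about $\tau_i$. The negative powers of $\tau_{ij}$ are summed by Lemma~\ref{leg}. The remaining terms are polynomials in $(\tau_i,\tau_j)$; we sum them over all $j$ and subtract the term $j=i$. This shows that $\mathcal L$ preserves the spaces
\[
\mathcal V_m=\{(f,g):\deg f\le m,\ \deg g\le m+1\},\qquad m\ge-1,
\]
of pairs of functions on the nodes. On $\mathcal V_m/\mathcal V_{m-1}$, in the basis $(\tau^m,0)$, $(0,\tau^{m+1})$, its entries are
\begin{align*}
a_{11}&=A-mk+\tbinom m2=2S-\tfrac\lambda2,\\
a_{12}&=-2\big[(m+1)A-\tbinom{m+1}2k+\tbinom{m+1}3\big]=-\tfrac\lambda3(k-m-1),\\
a_{21}&=2S+mA-\tbinom m2k+\tbinom m3=\tfrac\lambda6(k-m+2),\\
a_{22}&=-(3m+4)S-3\big[\tbinom{m+1}2A-\tbinom{m+1}3k+\tbinom{m+1}4\big]=-S-\tfrac18\lambda(\lambda+2),
\end{align*}
where $\lambda=(m+1)(2k-m+2)$.

For $m=-1$ the only entry is $-S\ne0$. For $m=k-1$ the only entry is $a_{11}=-(k-1)(k+4)/6\ne0$. For $0\le m\le k-2$, the identity $(k-m-1)(k-m+2)=6S-2-\lambda$ gives the determinant
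\[
\frac{\lambda^3}{144}+\frac{\lambda^2}{72}+\frac{S\lambda^2}{12}-2S^2 .
\]
This increases strictly with $\lambda>0$, and $\lambda$ increases with $m$ in this range. At $m=0$ the block is $\big(\begin{smallmatrix}A&-2A\\2S&-4S\end{smallmatrix}\big)$, which has rank one. So every other block is invertible, and the kernel is spanned by $(f,g)=(2,\tau)$.

Finally, if $\mathcal L(f,g)=(0,\tau)$, then $(f,g)\in\mathcal V_0$. This is impossible, because $(0,1)^{\mathsf T}$ is not in the range of the block with $m=0$.
\end{proof}

\end{document}
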